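\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newproof{pf}{Proof}

\begin{document}
\title{A short proof of the asymptotically optimal bound on the adjacent vertex distinguishing edge choice number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge colouring is adjacent vertex distinguishing if the two ends of each edge see different sets of colours. Kwa\'sny and Przyby{\l}o proved that a graph of maximum degree $\Delta$ with no isolated edge has such a colouring from arbitrary lists of size $\Delta+O(\Delta^{\frac12}(\log\Delta)^4)$. We give a short proof of their theorem. It shows that lists exceeding the list chromatic index of the graph by $O(\sqrt{\Delta\log\Delta})$ always suffice. The Local Lemma is applied once, to fair coin tosses, and no concentration inequality is needed. The argument also covers total colourings.
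\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is a finite simple graph of maximum degree $\Delta\geq 2$, and $\log$ stands for the natural logarithm. We write $E(v)$ for the set of edges at a vertex $v$, and $d(v)=|E(v)|$. The \emph{palette} of $v$ under an edge colouring $c$ is
$$S(v)=\{c(e):e\in E(v)\}.$$
A proper edge colouring in which neighbours never have equal palettes is \emph{adjacent vertex distinguishing}. For $G$ with no isolated edge, $\chi'_a(G)$ denotes the minimum number of colours in such a colouring. Zhang, Liu and Wang~\cite{Zhang} conjectured that $\chi'_a(G)\leq\Delta+2$ whenever $G$ is connected and is not $C_5$. Balister et al.~\cite{BalGLS} confirmed this for bipartite and for subcubic graphs. For large $\Delta$, Hatami~\cite{Hatami} obtained the general bound $\Delta+300$, which Joret and Lochet~\cite{JoretLochet} lowered to $\Delta+19$.

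In the list version of the problem, the colour of each edge $e$ must come from a prescribed set $L_e$. The smallest list size that guarantees a proper edge colouring is the \emph{list chromatic index} ${\rm ch}'(G)$. The smallest one that guarantees an adjacent vertex distinguishing colouring is the \emph{adjacent vertex distinguishing edge choice number} ${\rm ch}'_a(G)$. Thus
$$\Delta\leq{\rm ch}'(G)\leq{\rm ch}'_a(G).$$
Hor\v{n}\'ak and Wo\'zniak~\cite{HornakWozniak} conjectured that ${\rm ch}'_a(G)=\chi'_a(G)$, in analogy with the List Colouring Conjecture ${\rm ch}'(G)=\chi'(G)$. Kahn~\cite{Kahn} showed that ${\rm ch}'(G)=\Delta+o(\Delta)$, and Molloy and Reed~\cite{MolloyReed} reduced the error term to $O(\Delta^{\frac12}(\log\Delta)^4)$. Starting from the latter result, Kwa\'sny and Przyby{\l}o~\cite{KP} established the same estimate for ${\rm ch}'_a(G)$, see Theorem~\ref{main} below.

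Their proof, the only earlier one we know of, has three random stages, in which colours are reserved, edges are uncoloured, and edges are recoloured. Each stage needs the Local Lemma together with the Chernoff Bound or Talagrand's Inequality. Vertices of low degree are handled by a reduction to multigraphs, which requires an extension of the theorem from~\cite{MolloyReed} to multiple edges.

We instead give some edges two colours each \emph{before} the rest of the graph is coloured. This can be done greedily, and in such a way that the colouring is proper whichever of its two colours each of these edges keeps. Tossing a coin for each of them then separates the palettes.

\section{Preliminaries}

Our goal is the following theorem.

\begin{theorem}[Kwa\'sny and Przyby{\l}o~\cite{KP}]\label{main}
For some absolute constant $C$, all graphs $G$ of maximum degree $\Delta\geq2$ with no isolated edge satisfy
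$${\rm ch}'_a(G)\leq\Delta+C\Delta^{\frac12}(\log\Delta)^4.$$
\end{theorem}

The condition $\Delta\geq 2$ excludes only edgeless graphs here. Since ${\rm ch}'(G)\leq{\rm ch}'_a(G)$, Theorem~\ref{main} implies the bound of Molloy and Reed for ordinary list edge colourings. As in~\cite{KP}, we take that bound as known, though we need it for simple graphs only.

\begin{theorem}[Molloy and Reed~\cite{MolloyReed}]\label{MR}
For some absolute constant $C_1$, all graphs $G$ of maximum degree $\Delta\geq2$ satisfy ${\rm ch}'(G)\leq\Delta+C_1\Delta^{\frac12}(\log\Delta)^4$.
\end{theorem}

What we prove directly, without Theorem~\ref{MR}, is a comparison of the two parameters.

\begin{theorem}\label{relative}
If $G$ has maximum degree $\Delta\geq2$ and no isolated edge, then
$${\rm ch}'_a(G)\leq{\rm ch}'(G)+300\sqrt{\Delta\log\Delta}.$$
\end{theorem}

The vertices will be divided into big and small ones according to their degrees, and the colouring will be built in three steps.
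\begin{enumerate}
\item[(I)] We select a sparse set $H$ of edges with about $2\log_2\Delta$ or more edges at each big vertex.
\item[(II)] Each edge of $H$ receives two colours from its list and each other edge receives one. Adjacent edges share no colour, and a few further constraints of the same kind distinguish the small vertices.
\item[(III)] Each edge of $H$ keeps one of its two colours at random, which distinguishes the big vertices.
\end{enumerate}

Several ingredients come from earlier work. Treating big and small vertices separately, and using the Local Lemma to distinguish the former on a sparse subgraph, goes back to Hatami~\cite{Hatami}. The extra constraints in Step~II are a variation on his contraction of edges between small vertices. Setting colours aside for a later stage is a device from~\cite{MolloyReed} and~\cite{KP}, where it is done at random. Keeping two admissible values open is reminiscent of the algorithm of Kalkowski, Karo\'nski and Pfender~\cite{KKP} for vertex sums. The vertex splitting in Step~I is standard.

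The proof of Theorem~\ref{relative} rests on two classical tools, see~\cite{Vizing} and~\cite{AlonSpencer}, respectively.

\begin{theorem}[\textbf{Vizing's Theorem}]
The edges of a simple graph of maximum degree at most $t$ can be properly coloured with $t+1$ colours.
\end{theorem}

\begin{theorem}[\textbf{The Local Lemma}]
Consider finitely many events, each having probability at most $p$ and each mutually independent of all but at most $D$ of the others. If ${\rm e}\,p\,(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

\section{The relative bound yields the absolute one}

For $\Delta\geq2$ we have $(\log\Delta)^{\frac12}\leq(\log2)^{-\frac72}(\log\Delta)^4\leq4(\log\Delta)^4$. Theorems~\ref{MR} and~\ref{relative} therefore give Theorem~\ref{main} with $C=C_1+1200$.

\section{Proof of Theorem~\ref{relative}}\label{SectionProof}

Put
$$k=\lceil2\log_2\Delta\rceil+5,\qquad s=\left\lceil\sqrt{\Delta/k}\,\right\rceil,\qquad t=ks,$$
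so that $t\geq k$ and $st\geq\Delta$. As $k\leq8\log_2\Delta\leq12\log\Delta$, we also have
\begin{equation}\label{tbound}
t\leq\sqrt{k\Delta}+k\leq16\sqrt{\Delta\log\Delta}.
\end{equation}
It is thus enough to colour $G$ from arbitrary lists $L_e$, $e\in E$, of size at least ${\rm ch}'(G)+17t$. Call a vertex $v$ \emph{big} if $d(v)\geq t$, and \emph{small} otherwise.

\subsection{Step I: Selecting edges}

\begin{claim}\label{cl:select}
There is a set $H\subseteq E$ such that:
\begin{itemize}
\item[(i)] $|H\cap E(v)|\leq ks=t$ for every vertex $v$;
\item[(ii)] $|H\cap E(v)|\geq k-1$ for every big vertex $v$.
\end{itemize}
\end{claim}

\begin{pf}
Divide each set $E(v)$ into groups of exactly $t$ edges and possibly one smaller group. Since $st\geq\Delta$, there are at most $s$ groups at $v$. Split $v$ into new vertices, one for each group. The resulting graph is simple and has maximum degree at most $t$, so by Vizing's Theorem it has a proper edge colouring with $1,\ldots,t+1$. Let $H$ consist of the edges coloured $1,\ldots,k$.

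Each group contains at most $k$ edges of $H$, which gives (i). A big vertex has a group of exactly $t$ edges, and only one of the $t+1$ colours is absent from this group, which gives (ii).
$\Box$
\end{pf}

The auxiliary colouring served only to define $H$, and we now discard it.

\subsection{Step II: Assigning one or two colours to every edge}

Fix a cyclic order of the edges at each small vertex. For every ordered pair $(u,v)$ of adjacent small vertices with $d(u)\geq2$, let $f(u,v)$ be the edge that follows $uv$ at $u$. Then $f(u,v)\in E(u)\smallsetminus E(v)$. We \emph{link} $f(u,v)$ with every edge of $E(v)$, regarding links as symmetric. Their purpose is to keep the colour of $f(u,v)$ out of the palette of $v$.

An edge with two big ends has no links, and any edge $e$ has at most $4t$ of them. Indeed, $e=f(u,v)$ for at most two of our pairs $(u,v)$, because $u$ must be an end of $e$ and then $uv$ is the edge preceding $e$ at $u$. Each of these pairs gives $e$ at most $t$ links. Moreover, $e\in E(v)$ for at most $2t$ of our pairs, because $v$ must be a small end of $e$ and $u$ a neighbour of $v$. Each of these gives $e$ one link.

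Say that two distinct edges \emph{conflict} if they are adjacent or linked.

\begin{claim}\label{cl:assign}
There are sets $R_e\subseteq L_e$, $e\in E$, such that:
\begin{itemize}
\item[(iii)] $|R_e|=2$ for $e\in H$, and $|R_e|=1$ for $e\notin H$;
\item[(iv)] $R_e\cap R_{e'}=\emptyset$ whenever $e$ and $e'$ conflict.
\end{itemize}
\end{claim}

\begin{pf}
By (i), every edge conflicts with at most $2t+4t=6t$ edges of $H$, and these can block at most $12t$ colours of its list. We may therefore choose the two-element sets $R_e$, $e\in H$, greedily. Having done so, delete from the list of each edge outside $H$ all colours given to the edges of $H$ that conflict with it. At least ${\rm ch}'(G)+5t$ colours remain in each such list.

Next take the edges outside $H$ with two big ends. They form a subgraph of $G$, so by the definition of ${\rm ch}'(G)$ they can be properly coloured from the reduced lists. They have no links, so (iv) is preserved.

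Every edge still uncoloured has a small end, and hence conflicts with fewer than $\Delta+t+4t\leq{\rm ch}'(G)+5t$ edges. We can thus finish greedily, giving each such edge one colour from its reduced list.
$\Box$
\end{pf}

\subsection{Step III: Tossing coins}

\begin{claim}\label{cl:toss}
One can choose $c(e)\in R_e$ for all $e\in E$ so that $S(u)\neq S(v)$ whenever $u$ and $v$ are adjacent big vertices.
\end{claim}

\begin{pf}
Choose the colours $c(e)\in R_e$ uniformly and independently. For an edge $uv$ with two big ends, let $A_{uv}$ be the event that $S(u)=S(v)$.

By (iv), the sets $R_e$, $e\in E(u)$, are pairwise disjoint, so $S(u)\cap R_e=\{c(e)\}$ for each $e\in E(u)$. Hence $A_{uv}$ implies that
\begin{equation}\label{forced}
\{c(e)\}=S(v)\cap R_e\qquad\mbox{for all }e\in E(u).
\end{equation}
Reveal the colours on $E(v)$, which fixes $S(v)$. By (ii), at least $k-2$ edges of $H\cap E(u)$ are still unrevealed, and (\ref{forced}) allows each of them at most one of its two colours. Therefore
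$${\mathbf{Pr}}(A_{uv})\leq2^{-(k-2)}\leq\frac1{8\Delta^2}.$$

The event $A_{uv}$ is determined by the choices on $E(u)\cup E(v)$. These edges cover at most $2\Delta$ vertices, and $A_{uv}$ is mutually independent of all the events $A_{xy}$ with neither $x$ nor $y$ among those vertices. This leaves at most $2\Delta^2$ events, including $A_{uv}$ itself. Since ${\rm e}\cdot\frac{1}{8\Delta^2}\cdot2\Delta^2<1$, the Local Lemma gives the required choice.
$\Box$
\end{pf}

The colouring $c$ from Claim~\ref{cl:toss} respects the lists and is proper by (iv). Consider any edge $uv$. If $d(u)\neq d(v)$, then $S(u)$ and $S(v)$ have different sizes. If $d(u)=d(v)\geq t$, they differ by Claim~\ref{cl:toss}. Finally, if $d(u)=d(v)<t$, then $d(u)\geq2$ because $uv$ is not isolated. So the edge $f(u,v)$ is defined, and by (iv) its colour lies in $S(u)\smallsetminus S(v)$. This proves Theorem~\ref{relative}, and with it Theorem~\ref{main}.
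$\Box$

\section{Concluding remarks}

By Theorem~\ref{relative}, any bound on the list chromatic index gives one on ${\rm ch}'_a$. For instance, Galvin~\cite{Galvin} proved that ${\rm ch}'(G)=\Delta$ for bipartite $G$, so ${\rm ch}'_a(G)=\Delta+O(\sqrt{\Delta\log\Delta})$ for bipartite graphs with no isolated edge. The bound ${\rm ch}'(G)\leq\Delta+\Delta^{\frac25}(\log\Delta)^{O(1)}$ announced by Molloy~\cite{MolloyTalk} would remove the assumption that $G$ is bipartite.

For nearly regular graphs the same proof loses only $O(\log\Delta)$ colours.

\begin{theorem}
Let $k=\lceil2\log_2\Delta\rceil+5$. If $G$ has minimum degree $\delta\geq k$, then
$${\rm ch}'_a(G)\leq{\rm ch}'(G)+4k\lceil\Delta/\delta\rceil.$$
\end{theorem}

\begin{pf}
Repeat Section~\ref{SectionProof} with $t=\delta$ and $s=\lceil\Delta/\delta\rceil$. All vertices are now big, so there are no links. Since $t\geq k$ and $st\geq\Delta$, Step~I gives $k-1\leq|H\cap E(v)|\leq ks$ for every $v$. In Step~II the edges of $H$ block at most $4ks$ colours of any list, leaving at least ${\rm ch}'(G)\geq2$, and the final greedy phase is empty. Step~III is unchanged.
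$\Box$
\end{pf}

We finish with total colourings. Here vertices also have lists and receive colours, adjacent or incident elements must be coloured differently, and the palette of $v$ is $T(v)=S(v)\cup\{c(v)\}$. Let ${\rm ch}''_a(G)$ be the corresponding choice number. Together with Theorem~\ref{MR}, the next statement recovers the bound ${\rm ch}''_a(G)\leq\Delta+O(\Delta^{\frac12}(\log\Delta)^4)$ of~\cite{KP}. As in that paper, we colour the vertices first and correct the small ones last.

\begin{corollary}
Every graph $G$ of maximum degree $\Delta\geq2$ satisfies
$${\rm ch}''_a(G)\leq{\rm ch}'(G)+300\sqrt{\Delta\log\Delta}.$$
\end{corollary}

\begin{pf}
Take $k,s,t$ as in Section~\ref{SectionProof}. By (\ref{tbound}) it suffices to consider lists of size ${\rm ch}'(G)+17t+2$. Colour the vertices properly by the greedy algorithm, and delete from each edge list the colours of the two ends. Now apply Claims~\ref{cl:select} and~\ref{cl:assign}, whose proofs allow isolated edges. For $e\in E(u)$ we have $c(u)\notin R_e$, and so $T(u)\cap R_e=\{c(e)\}$. The proof of Claim~\ref{cl:toss} therefore remains valid with $T$ in place of $S$. It yields a proper total colouring that distinguishes adjacent big vertices.

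Finally, recolour the small vertices one at a time. A new colour at $v$ alters no palette but $T(v)$. Properness excludes at most $2d(v)$ colours, and the requirement that $T(v)$ differ from the palettes of all neighbours excludes at most $d(v)$ more. As $3d(v)<3t$, a suitable colour is always available.
$\Box$
\end{pf}

\end{document}
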